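\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}{\hat{\nabla}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Existence of stable free boundary and capillary MOTS]{Existence of stable marginally outer trapped hypersurfaces with a free or capillary boundary}
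\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marginally outer trapped hypersurfaces (MOTS) meeting the boundary of an initial data set at a given angle have been studied under the assumption that they exist. We prove their existence. In every dimension and for every contact angle function, a trapped and an untrapped hypersurface are separated by a stable capillary MOTS, smooth off a small singular set. In low dimensions the boundary of the trapped region is a smooth stable capillary MOTS with a priori volume and curvature bounds. Under the dominant energy conditions it admits a metric of positive scalar curvature with minimal boundary. The proof is based on Jang's equation with a contact angle condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $(N^{n+1},g,p)$, $n\geq 2$, be an initial data set. Thus $N$ is a spacelike hypersurface of a spacetime $\mathcal S^{n+1,1}$, with future unit normal $\tau$, induced metric $g$ and second fundamental form $p$. We take $N$ compact, with smooth boundary and outward normal $\eta$. A hypersurface $M^n\subset N$ with unit normal $\nu$, second fundamental form $A$ and mean curvature $H=\dv_M\nu$ has null expansion
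\[
\theta^+=H+\tr_M p
\]
in the direction $\tau+\nu$. We fix a smooth function $\gamma:\partial N\to(0,\pi)$.

\begin{definition}[cf. \cite{ALY}]\label{def:mots}
A hypersurface $M$ with $\partial M=M\cap\partial N$ is a capillary marginally outer trapped hypersurface, or capillary MOTS, if
\[
\theta^+=0\ \text{ in } M,\qquad \langle\nu,\eta\rangle=\cos\gamma\ \text{ on }\partial M .
\]
When $\gamma\equiv\pi/2$ it is a free boundary MOTS. A compact capillary MOTS is stable if some variation $Y$, tangent to $\partial N$ along $\partial M$ and with $\langle Y,\nu\rangle>0$, satisfies $\delta_Y\theta^+\geq0$ in $M$ and $\delta_Y(\langle\nu,\eta\rangle-\cos\gamma)=0$ on $\partial M$.
\end{definition}

The boundary condition says that the light rays $\tau+\nu$ are tangent to a timelike wall through $\partial N$ which moves with normal velocity $\cos\gamma$.

The theory of closed MOTS rests on the fact that a trapped and an untrapped hypersurface are separated by a stable MOTS. Following a suggestion of Schoen, Andersson--Metzger \cite{AM} and Eichmair \cite{E1,E2} derived this from the blowup of Jang's equation \cite{SY2}. They went on to show that the boundary of the trapped region is a smooth MOTS.

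For MOTS with a contact angle the corresponding theorems have been missing. Alaee--Lesourd--Yau \cite{ALY}, Mendes \cite{Men} and Lee \cite{Lee} prove area bounds and rigidity for a stable or outermost MOTS which is given in advance. Chai \cite{Chai1} proved a curvature estimate for stable free boundary MOTS with $2\leq n\leq5$, assuming a volume bound. One cannot produce these hypersurfaces by minimization unless $p$ is a multiple of $g$, and we know of no earlier general existence theorem.

\begin{definition}\label{def:trapped}
A region is a set $E=\{d\geq0\}$, where $d\in C^\infty(N)$ and $0$ is a regular value of $d$ and of $d|_{\partial N}$. Its boundary $M=\{d=0\}$ carries the outward normal $\nu$, and its interior is $\{d>0\}$. The region is trapped if
\[
\theta^+\leq0\ \text{ in } M,\qquad \langle\nu,\eta\rangle\geq\cos\gamma\ \text{ on }\partial M,
\]
and untrapped if the two reverse inequalities hold.
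\end{definition}

For a set $E$ of finite perimeter let $M$ be the closure of $\partial^*E\setminus\partial N$, and let
\[
\cA(E)=\mathcal H^n(\partial^*E\setminus\partial N)+\int_{\partial^*E\cap\partial N}\cos\gamma .
\]
We call $E$ \emph{$(\Lambda_+,\Lambda_-)$-minimizing} if, for all $E'$,
\begin{equation}\label{eq:min}
\cA(E)\leq\cA(E')+\Lambda_+|E'\setminus E|+\Lambda_-|E\setminus E'| .
\end{equation}
We write $\reg M$ and $\sing M$ for the regular and singular sets of $M$ (see Appendix \ref{app}). A set of negative dimension is empty. Our main result is the following.

\begin{theorem}\label{thm:exist}
Let $n\geq2$, and let $E_1,\dots,E_k$ be trapped regions in the interior of an untrapped region $E_+$. Then there is a set $E$ with $E_1\cup\dots\cup E_k\subset E\subset E_+$ and the following properties.
\begin{enumerate}
\item $E$ is $(\Lambda_+,\Lambda_-)$-minimizing for some constants $\Lambda_\pm$, and $\Lambda_+$ depends only on $(N,g,p)$, $\gamma$ and $E_+$.
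\item The Hausdorff dimension of $\sing M\setminus\partial N$ is at most $n-7$. That of $\sing M\cap\partial N$ is at most $n-5$, and at most $n-7$ if $\gamma\equiv\pi/2$.
\item $\reg M$ is a smooth embedded capillary MOTS, stable in the sense of Definition \ref{def:weak}.
\end{enumerate}
In particular, $M$ is a smooth compact capillary MOTS, stable in the sense of Definition \ref{def:mots}, whenever
\begin{equation}\label{eq:dim}
2\leq n\leq4,\qquad\text{or}\qquad 2\leq n\leq 6\ \text{ and }\ \gamma\equiv\pi/2 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:corner}
No energy condition and no convexity of $\partial N$ are needed. If $E_1$ and $N\setminus E_+$ meet the same component of $\partial N$, then $M$ reaches $\partial N$. The theorem also applies to a manifold with corners whose bottom and top faces are the barriers: extend the data past these faces and round off the new corners.
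\end{remark}

The second theorem constructs the apparent horizon. It also shows that for this hypersurface the volume bound assumed in \cite{Chai1} holds automatically.

\begin{theorem}\label{thm:outer}
Assume \eqref{eq:dim}. Let $E_+$ be an untrapped region with $\theta^+>0$ on its boundary. If the interior of $E_+$ contains a nonempty trapped region, then it contains a trapped region $\cT$ which contains all the others. The boundary $M$ of $\cT$ is a smooth embedded stable capillary MOTS, and
\begin{equation}\label{eq:bounds}
\vol(M\cap B(x,r))\leq Cr^n,\qquad |A|\leq C
\end{equation}
for all $x$ and $r$, where $C$ depends only on $(N,g,p)$, $\gamma$ and $E_+$.
\end{theorem}

Let $2\mu=R_g+(\tr p)^2-|p|^2$ and $J=\dv p-d\tr p$. The dominant energy condition and its tilted boundary version \cite{Chai2} are
\begin{equation}\label{eq:dec}
\mu\geq|J|,\qquad H_{\partial N}+\cos\gamma\,\tr_{\partial N}p\geq\bigl|\sin\gamma\;p(\eta,\cdot)|_{T\partial N}-d\gamma\bigr| .
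\end{equation}
For closed horizons the next result is due to Galloway--Schoen \cite{GS} and Galloway \cite{Gal}. See \cite{ALY,Men,Lee} for related results with boundary.

\begin{theorem}\label{thm:top}
In Theorem \ref{thm:outer}, suppose that \eqref{eq:dec} holds on the closure of $E_+\setminus\cT$. Then each component of $M$ admits a metric of positive scalar curvature whose boundary, if there is one, is minimal. If $n=2$ and $N$ is orientable, $M$ is a union of spheres and disks.
\end{theorem}

This yields a compact counterpart of the positive mass theorems in \cite{ALM,Chai2}, with no spin assumption.

\begin{corollary}\label{cor:band}
Assume \eqref{eq:dim}. Let $X^n$ be a compact oriented manifold with a map of nonzero degree to $T^{n-1}\times[0,1]$ taking boundary to boundary. There are no data on $X\times[0,1]$, with wall $\partial X\times[0,1]$, such that \eqref{eq:dec} holds, $X\times\{0\}$ is trapped, and $X\times\{1\}$ is untrapped with $\theta^+>0$. Here both normals point towards increasing values of the last coordinate.
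\end{corollary}

Our scheme is that of \cite{SY2,AM,E1}. The idea of changing the data inside a trapped region comes from \cite{AM}, and the almost minimizing property of Jang graphs from \cite{E1}. The wall requires three further ingredients. The first is a gradient estimate up to $\partial N$. We obtain it from the stability operator of the graph, using a weight familiar from the capillarity problem \cite{Ura,Kor}. The second is a logarithmic barrier which respects the contact angle. It allows equality in Definition \ref{def:trapped}, and it handles unions of trapped regions without smoothing their corners. The third is a weak form of stability which passes to singular limits.

The restriction \eqref{eq:dim} enters only through the regularity and Bernstein theorems for capillary minimal hypersurfaces, for which we use Wang--Zhang \cite{WZ}. We do not improve those theorems. Whether $n\leq6$ suffices for all angles is open even when $p=0$; see \cite{ELZ}.

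Section \ref{sec:prelim} contains the first variation formulas and basic facts on almost minimizing sets. Section \ref{sec:stab} treats stability and compactness. We solve Jang's equation in Section \ref{sec:jang} and prove Theorem \ref{thm:exist} in Section \ref{sec:exist}. The other results are proved in Section \ref{sec:outer}. Appendix \ref{app} states the regularity theorems that we quote.

\section{Preliminaries}\label{sec:prelim}

Let $\hn$ and $\nabla$ be the connections of $N$ and $M$. Our signs are $A(X,Y)=\langle\hn_X\nu,Y\rangle$ and $b(X,Y)=\langle\hn_X\eta,Y\rangle$. Along the boundary of a capillary hypersurface, the outward conormal $\xi$ and a unit normal $\bar\nu$ of $\partial M$ in $\partial N$ satisfy
\begin{equation}\label{eq:frame}
\nu=\cos\gamma\,\eta+\sin\gamma\,\bar\nu,\qquad \xi=\sin\gamma\,\eta-\cos\gamma\,\bar\nu .
\end{equation}
We fix a smooth function $\rho$ and a smooth vector field $Z$ on $N$ with
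\[
\sup|Z|<1,\qquad\text{and}\qquad \rho=0,\quad\hn\rho=\eta,\quad Z=\cos\gamma\,\eta\quad\text{on }\partial N .
\]

It is useful to prescribe the null expansion. Given a smooth function $h$, we call $M$ an \emph{$(h,\gamma)$-MOTS} if $\theta^+=h$ in $M$ and $\langle\nu,\eta\rangle=\cos\gamma$ on $\partial M$. The words stable, trapped and untrapped then refer to $\theta^+-h$. We prove Theorem \ref{thm:exist} in this generality.

This section and the next also apply to $(N\times\R,g+dt^2,p)$, where $p$, $\gamma$, $\rho$, $Z$ are pulled back from $N$. There \eqref{eq:min} refers to compactly supported changes of $E$.

\subsection{First variations}

Let $S$ be the vector field on $M$ dual to $p(\nu,\cdot)$, and set
\begin{align*}
V&=-|A|^2-\Ric(\nu,\nu)+\hn_\nu(\tr p-h)-(\hn_\nu p)(\nu,\nu),\\
q&=-\cot\gamma\,A(\xi,\xi)+\frac{b(\bar\nu,\bar\nu)+\bar\nu(\gamma)}{\sin\gamma}.
\end{align*}

\begin{lemma}\label{lem:var}
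Let $M$ be an $(h,\gamma)$-MOTS, let $Y$ be a variation tangent to $\partial N$ along $\partial M$, and let $f=\langle Y,\nu\rangle$. Then
\begin{align*}
\delta_Y(\theta^+-h)&=Lf:=-\Delta f+2\langle S,\nabla f\rangle+Vf,\\
\delta_Y(\langle\nu,\eta\rangle-\cos\gamma)&=-\sin\gamma\,(\nabla_\xi f-qf).
\end{align*}
\end{lemma}

\begin{proof}
Since $\theta^+-h$ vanishes on $M$, we may take $Y=f\nu$ in the first formula. It then follows from $\tr_Mp=\tr p-p(\nu,\nu)$, $\delta\nu=-\nabla f$ and $\delta H=-\Delta f-(|A|^2+\Ric(\nu,\nu))f$.

In the second formula we may drop the part of $Y$ tangent to $\partial M$, so $Y=f\bar\nu/\sin\gamma=f\nu-f\cot\gamma\,\xi$. Then
\[
\langle\delta\nu,\eta\rangle=-\sin\gamma\,\nabla_\xi f-f\cos\gamma\,A(\xi,\xi),\qquad
\langle\nu,\hn_Y\eta\rangle=fb(\bar\nu,\bar\nu),
\]
and $-Y(\cos\gamma)=f\bar\nu(\gamma)$. We add the three terms.
\end{proof}

\subsection{Almost minimizing sets}

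By the divergence theorem, for bounded $F$,
\begin{equation}\label{eq:aniso}
\cA(F)=\int_{\partial^*F\setminus\partial N}(1-\langle Z,\nu\rangle)+\int_F\dv Z .
\end{equation}
Hence $\cA$ is lower semicontinuous in $L^1$. It is also submodular: $\cA(E\cap F)+\cA(E\cup F)\leq\cA(E)+\cA(F)$. Comparing $E$ with $E\cup B(x,r)$ in \eqref{eq:min} gives
\begin{equation}\label{eq:vol}
\mathcal H^n\bigl((\partial^*E\setminus\partial N)\cap B(x,r)\bigr)\leq Cr^n,
\end{equation}
where $C$ depends only on $(N,g)$ and $\Lambda_+$.

\begin{lemma}\label{lem:min}
Suppose that $E_j\to E$ in $L^1_{\rm loc}$ and $\gamma_j\to\gamma$ uniformly. If on each compact set $E_j$ is $(\Lambda_++o(1),\Lambda_-+o(1))$-minimizing for $\gamma_j$, then $E$ is $(\Lambda_+,\Lambda_-)$-minimizing for $\gamma$. If $E\times\R$ is $(\Lambda_+,\Lambda_-)$-minimizing, so is $E$.
\end{lemma}

\begin{proof}
By submodularity it suffices to check \eqref{eq:min} for $E'\supset E$ and for $E'\subset E$. The second case is the first for the complement of $E$ and the angle $\pi-\gamma$. The first case is equivalent to
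\[
\cA(F\cap E)\leq\cA(F)+\Lambda_+|F\setminus E|\quad\text{for all bounded }F .
\]
Indeed, one direction is submodularity, and for the other we let $F$ be the intersection of $E'$ with a large bounded set. The displayed inequality passes to limits by lower semicontinuity. For the last assertion, apply it to $F\times(0,T)$, divide by $T$ and let $T\to\infty$.
\end{proof}

\section{Stability inequality}\label{sec:stab}

Suppose that $f>0$, $Lf\geq0$ and $\nabla_\xi f=qf$. As in \cite{GS}, we put $\phi=\log f$ and integrate $\zeta Lf/f$ by parts. The result is
\begin{equation}\label{eq:weak}
\int_M\langle\nabla\phi,\nabla\zeta\rangle+\bigl(2\langle S,\nabla\phi\rangle-|\nabla\phi|^2+V\bigr)\zeta\geq\int_{\partial M}q\zeta
\end{equation}
for all $0\leq\zeta\in C_c^\infty(M)$. Test functions need not vanish on $\partial M$.

\begin{definition}\label{def:weak}
An $(h,\gamma)$-MOTS, compact or not, is stable if \eqref{eq:weak} holds for some $\phi\in H^1_{\rm loc}(M)$.
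\end{definition}

\begin{lemma}\label{lem:equiv}
For compact $M$ this is equivalent to Definition \ref{def:mots}. In general it implies, for all $\zeta\in C_c^\infty(M)$,
\begin{equation}\label{eq:sym}
\int_M|\nabla\zeta+\zeta S|^2+V\zeta^2\geq\int_{\partial M}q\zeta^2 .
\end{equation}
\end{lemma}

\begin{proof}
To get \eqref{eq:sym}, test \eqref{eq:weak} with $\zeta^2$ and complete the square in $\zeta\nabla\phi$.

Let $M$ be compact and connected and assume \eqref{eq:weak}. The Krein--Rutman theorem gives $f>0$ and $\lambda\in\R$ with $Lf=\lambda f$ and $\nabla_\xi f=qf$. Put $\psi=\phi-\log f$ and $X=2S-2\nabla\log f$. Then \eqref{eq:weak} becomes
\[
\int_M\langle\nabla\psi,\nabla\zeta+\zeta X\rangle+(\lambda-|\nabla\psi|^2)\zeta\geq0 .
\]
The Neumann problem for $-\Delta+\langle X,\nabla\cdot\rangle$ has principal eigenvalue zero. Its adjoint therefore has a solution $\zeta>0$, that is, $\dv(\nabla\zeta+\zeta X)=0$ and $\langle\nabla\zeta+\zeta X,\xi\rangle=0$. With this $\zeta$ the first term integrates to zero, so $\lambda\geq0$.
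\end{proof}

\begin{lemma}\label{lem:closed}
Stability is preserved under smooth local convergence of $(M,h,\gamma)$. If $h$ is independent of $t$ and $M\times\R$ is stable in $N\times\R$, then $M$ is stable.
\end{lemma}

\begin{proof}
Pull the functions $\phi_j$ back to an exhaustion of a component of the limit. Testing \eqref{eq:weak} with $\zeta^2$ bounds $\nabla\phi_j$ in $L^2_{\rm loc}$. After subtracting constants, a subsequence converges weakly in $H^1_{\rm loc}$. The only nonlinear term in \eqref{eq:weak} is $-\int|\nabla\phi_j|^2\zeta$, which is weakly upper semicontinuous. This proves the first claim. The argument also works if $V$ is replaced by $V+o(1)$ along the sequence.

On $M\times\R$ the coefficients $S$, $V$, $q$ are those of $M$. Let $\omega\in C_c^\infty(\R)$ with $\int\omega^2=1$, and put $\phi_\omega(x)=\int\phi(x,t)\omega(t)^2dt$. Test with $\zeta(x)\omega(t)^2$, and use Jensen's inequality and
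\[
2\omega\omega'\partial_t\phi-\omega^2(\partial_t\phi)^2\leq(\omega')^2 .
\]
We find that $\phi_\omega$ satisfies \eqref{eq:weak} on $M$ with $V+\int(\omega')^2$ in place of $V$. Now let $\int(\omega')^2\to0$.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $h_j\to h$ and $\gamma_j\to\gamma$ locally smoothly. Suppose that on each compact set $E_j$ is $(\Lambda_++o(1),\Lambda_-+o(1))$-minimizing for $\gamma_j$, and that $\reg M_j$ is a smooth stable $(h_j,\gamma_j)$-MOTS. Then a subsequence converges in $L^1_{\rm loc}$ to a $(\Lambda_+,\Lambda_-)$-minimizing set $E$, and $\reg M$ is a smooth stable $(h,\gamma)$-MOTS. Near each point of $\reg M$ the convergence $M_j\to M$ is smooth, with one sheet.
\end{proposition}

\begin{proof}
Lemma \ref{lem:min} and Theorem \ref{thm:eps} give $E$, and one-sheeted $C^{1,\alpha}$ convergence near $\reg M$. The local graph functions solve quasilinear elliptic equations with oblique boundary conditions, and the coefficients converge smoothly. By the Schauder estimates \cite{Lie} the convergence is smooth. Stability follows from Lemma \ref{lem:closed}.
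\end{proof}

We also need the stability inequality in terms of the scalar curvature $R_M$ and the mean curvature $H_{\partial M}$ of $\partial M$ in $M$; compare \cite{GS,ALY,Lee}.

\begin{lemma}\label{lem:scal}
If $M$ is a stable $(h,\gamma)$-MOTS, then
\[
\int_M|\nabla\zeta|^2+\tfrac12R_M\zeta^2+\int_{\partial M}H_{\partial M}\zeta^2\geq\int_MI\zeta^2+\int_{\partial M}\frac{I_\partial}{\sin\gamma}\zeta^2,
\]
where
\begin{align*}
I&=\mu+J(\nu)+\tfrac12\bigl|A+p|_{TM}\bigr|^2+\tfrac12h^2-h\tr p+\nu(h),\\
I_\partial&=H_{\partial N}+\cos\gamma\,\tr_{\partial N}p-\sin\gamma\;p(\eta,\bar\nu)+\bar\nu(\gamma)-h\cos\gamma .
\end{align*}
\end{lemma}

\begin{proof}
Integration by parts turns \eqref{eq:sym} into
\[
\int_M|\nabla\zeta|^2+(V-\dv S+|S|^2)\zeta^2\geq\int_{\partial M}(q-\langle S,\xi\rangle)\zeta^2 .
\]
We have $|A|^2+\Ric(\nu,\nu)=\frac12(R_g-R_M+|A|^2+H^2)$ by the Gauss equation, and
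\[
\dv S=(\dv p)(\nu)-(\hn_\nu p)(\nu,\nu)+\langle A,p|_{TM}\rangle-Hp(\nu,\nu).
\]
With $H+\tr_Mp=h$ these give $V-\dv S+|S|^2=\frac12R_M-I$.

Tracing the derivative of $\eta=\cos\gamma\,\nu+\sin\gamma\,\xi$ over $T\partial M$ gives
\[
H_{\partial N}-b(\bar\nu,\bar\nu)=\cos\gamma\,(H-A(\xi,\xi))+\sin\gamma\,H_{\partial M}.
\]
So $\sin\gamma\,(q+H_{\partial M})=H_{\partial N}-H\cos\gamma+\bar\nu(\gamma)$. By \eqref{eq:frame},
\[
\cos\gamma\,\tr_Mp-\sin\gamma\,\langle S,\xi\rangle=\cos\gamma\,\tr_{\partial N}p-\sin\gamma\;p(\eta,\bar\nu).
\]
Hence $q-\langle S,\xi\rangle=-H_{\partial M}+I_\partial/\sin\gamma$.
\end{proof}

\section{Jang's equation with a contact angle}\label{sec:jang}

For a function $u$ on $N$ with gradient $Du$, let $\nu_u=(-Du,1)/\sqrt{1+|Du|^2}$. We regard $\nu_u$ as a $t$-independent vector field on $N\times\R$. The graph $G$ of $u$ has null expansion
\[
\theta^+(u)=\dv\nu_u+\tr p-p(\nu_u,\nu_u).
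\]
For $h\in C^\infty(N)$ and $0<\kappa\leq1$ we consider the problem
\begin{equation}\label{eq:jang}
\theta^+(u)=h-\kappa u\ \text{ in }N,\qquad\langle\nu_u,\eta\rangle=\cos\gamma\ \text{ on }\partial N .
\end{equation}
It says that $G$ is an $(h-\kappa t,\gamma)$-MOTS. The problem is invariant under
\begin{equation}\label{eq:flip}
(u,p,h,\gamma)\mapsto(-u,-p,-h,\pi-\gamma).
\end{equation}
The closed complement of an untrapped region is trapped for the new data.

\subsection{Gradient estimate}

\begin{lemma}\label{lem:grad}
If $u$ is a smooth solution of \eqref{eq:jang}, then $G$ is a stable $(h-\kappa t,\gamma)$-MOTS and $|Du|\leq C/\kappa$. The constant depends only on $(N,g)$, $|p|_{C^1}$, $|h|_{C^1}$, $|\gamma|_{C^2}$ and $\min\sin\gamma$.
\end{lemma}

\begin{proof}
Write $\nu=\nu_u$ and $w=\langle\nu,\partial_t\rangle=(1+|Du|^2)^{-1/2}$. Translating $G$ upward by $s$ increases $\theta^+-(h-\kappa t)$ by $\kappa s$ and preserves the contact angle. So Lemma \ref{lem:var} gives
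\begin{equation}\label{eq:w}
Lw=\kappa\ \text{ in }G,\qquad\nabla_\xi w=qw\ \text{ on }\partial G .
\end{equation}
In particular $G$ is stable.

Below, the constants in $O(\cdot)$ are independent of $u$ and $\kappa$. We have $V=-|A|^2+O(1)$, $S=O(1)$ and $H=O(|A|)$. Differentiating the equation gives $|\nabla H|=O(1+|A|)$. Let $\psi=1-\langle Z,\nu\rangle$, which lies between two positive constants. Then $|\nabla\psi|=O(1+|A|)$, and by the Codazzi equation
\[
\Delta\langle Z,\nu\rangle=-|A|^2\langle Z,\nu\rangle+\langle Z,\nabla H\rangle+O(1+|A|).
\]
Therefore $L\psi=-|A|^2+O(1+|A|)$.

On $\partial G$ we have $\psi=\sin^2\gamma$, and the part of $Z$ tangent to $G$ is $\cos\gamma\sin\gamma\,\xi$. Hence
\[
\nabla_\xi\psi=-\cos\gamma\sin\gamma\,A(\xi,\xi)+O(1)=q\psi+O(1).
\]
Put $\Psi=e^{-K\rho}\psi$. Since $\nabla_\xi\rho=\sin\gamma$, we can fix $K$ so large that
\[
\nabla_\xi\Psi-q\Psi=O(1)-K\sin^3\gamma<0\quad\text{on }\partial G .
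\]
As $\Delta\rho=O(1+|A|)$, we also have $L\Psi=e^{-K\rho}(-|A|^2+O(1+|A|))\leq C$.

Let $m=\max_G\Psi/w$. The function $mw-\Psi$ is nonnegative and vanishes at some point. This point is not on $\partial G$, since the outward derivative there would be positive by \eqref{eq:w}. At an interior zero, $0\geq L(mw-\Psi)\geq m\kappa-C$. So $m\leq C/\kappa$, and $1/w\leq m/\min\Psi$.
\end{proof}

\subsection{Barriers}

\begin{lemma}\label{lem:barrier}
Let $E=\{d\geq0\}$ be a trapped region for $(h,\gamma)$. There are constants $K$ and $C_E$ such that $v=\log d-K\rho$ satisfies, where $d>0$,
\begin{equation}\label{eq:barrier}
\theta^+(v)\leq h+C_Ed\ \text{ in }N,\qquad\langle\nu_v,\eta\rangle>\cos\gamma\ \text{ on }\partial N .
\end{equation}
\end{lemma}

\begin{proof}
With $Y=-Dd+Kd\,D\rho$ we have
\[
\nu_v=\frac{(Y,d)}{\sqrt{|Y|^2+d^2}} .
\]
Let $D^\top d$ be the gradient of $d|_{\partial N}$. The second inequality in \eqref{eq:barrier} is equivalent to
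\[
Kd>\eta(d)+\cot\gamma\,\sqrt{|D^\top d|^2+d^2}.
\]
The right side is Lipschitz on $E\cap\partial N$. It is nonpositive on $\partial M$, because $\langle\nu,\eta\rangle\geq\cos\gamma$ there. Since $0$ is a regular value of $d|_{\partial N}$, the right side is at most $K_0d$ for some $K_0$. We take $K>K_0$.

The field $\nu_v$ extends smoothly to $d=0$, where it equals $(\nu,0)$. Near $M$ its horizontal part is $(1+O(d^2))Y/|Y|$, and $Y/|Y|$ is a unit extension of $\nu$. So $\dv\nu_v=H$ on $M$. Thus $\theta^+(v)-h$ is smooth on $E$ and nonpositive on $M$, and hence at most $C_Ed$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $u$ solve \eqref{eq:jang} with $\tilde h$ in place of $h$. Let $v$ be as in Lemma \ref{lem:barrier}, and suppose that $\tilde h\geq h+C_Ed+\eps$ on $E$ for some $\eps\in\R$. Then
\[
u\geq v-\sup v+\eps/\kappa\quad\text{on }\{d>0\}.
\]
\end{lemma}

\begin{proof}
Since $v\to-\infty$ at $M$, the function $v-u$ attains its maximum at some $x$ with $d(x)>0$. If $x\in\partial N$, the tangential derivatives of $u$ and $v$ agree at $x$ and $\eta(v)\geq\eta(u)$. This gives $\langle\nu_v,\eta\rangle\leq\langle\nu_u,\eta\rangle=\cos\gamma$, contrary to \eqref{eq:barrier}. So $x$ is interior, and there $Dv=Du$ and $D^2v\leq D^2u$. Hence
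\[
h+C_Ed\geq\theta^+(v)\geq\theta^+(u)=\tilde h-\kappa u\quad\text{at }x .
\]
Thus $u(x)\geq\eps/\kappa$ and $v-u\leq\sup v-\eps/\kappa$.
\end{proof}

\subsection{Solvability}

\begin{proposition}\label{prop:solve}
Problem \eqref{eq:jang} has a smooth solution. Let $U=\{t<u\}$ and $P=(n+1)\sup|p|$. Every compactly supported change $U'$ of $U$ satisfies
\begin{equation}\label{eq:calib}
\cA(U)\leq\cA(U')+\int_{U'\setminus U}(P-h+\kappa t)+\int_{U\setminus U'}(P+h-\kappa t).
\end{equation}
\end{proposition}

\begin{proof}
We use the continuity method with the data $sp$, $sh$, $s\cos\gamma$ for $s\in[0,1]$. At $s=0$ the function $u=0$ is a solution. The linearization is an elliptic operator with zeroth order coefficient $\kappa>0$, together with an oblique boundary operator without zeroth order term. It is invertible, so the set of admissible $s$ is open.

Lemmas \ref{lem:barrier} and \ref{lem:comp} with $E=N$ and $d=1$, together with \eqref{eq:flip}, give $|u|\leq C/\kappa$ uniformly in $s$. Lemma \ref{lem:grad} bounds $|Du|$. The problem is then uniformly elliptic, in divergence form, with a conormal boundary condition. The $C^{1,\alpha}$ estimate \cite[Chapter 10]{LU} and the Schauder estimates \cite{Lie} bound all derivatives of $u$. So the set of admissible $s$ is closed.

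The field $\nu_u$ has unit length, is the outward normal of $U$ along $G$, and satisfies $\langle\nu_u,\eta\rangle=\cos\gamma$ on $\partial N\times\R$. By the divergence theorem,
\[
\cA(U')-\cA(U)\geq\int_{U'\setminus U}\dv\nu_u-\int_{U\setminus U'}\dv\nu_u .
\]
Now $|\dv\nu_u-h+\kappa u|\leq P$, while $u\leq t$ outside $U$ and $u>t$ in $U$. This proves \eqref{eq:calib}.
\end{proof}

\section{Existence}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Write $E_i=\{d_i\geq0\}$ for $1\leq i\leq k$. Let $E_0=\{d_0\geq0\}$ be the closure of $N\setminus E_+$; it is disjoint from the other $E_i$. Lemma \ref{lem:barrier} gives constants $C_1,\dots,C_k>0$ and, after \eqref{eq:flip}, a constant $C_0>0$ for $E_0$.

\emph{Step 1. Changing $h$ inside the barriers.} Choose a smooth function $\beta:N\to[-1,1]$ equal to $1$ on $E_1\cup\dots\cup E_k$ and to $-1$ on $E_0$. For $0<\eps<1$ choose a smooth function $\sigma_\eps\geq0$ on $\R$ which vanishes for $s\leq\eps/2$ and satisfies $s-\eps\leq\sigma_\eps(s)\leq\max(s,0)$. Put
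\[
h_\eps=h+2\eps\beta+\sum_{i=1}^k\sigma_\eps(C_id_i)-\sigma_\eps(C_0d_0).
\]
Then
\[
h_\eps\geq h+C_id_i+\eps\ \text{ on }E_i\ \ (i\geq1),\qquad h_\eps\leq h-C_0d_0-\eps\ \text{ on }E_0 .
\]
Moreover $P\mp h_\eps\leq\Lambda_\pm$, where
\begin{equation}\label{eq:Lambda}
\Lambda_+=P+\sup|h|+2+C_0\sup|d_0|,\qquad\Lambda_-=P+\sup|h|+2+\sum_{i=1}^kC_i\sup|d_i| .
\end{equation}
These constants do not depend on $\eps$, and $\Lambda_+$ does not depend on $E_1,\dots,E_k$.

\emph{Step 2. The limit $\kappa\to0$.} Fix $\eps$, and let $u_\kappa$ solve \eqref{eq:jang} with $h_\eps$ in place of $h$. By Lemma \ref{lem:comp} and \eqref{eq:flip}, $u_\kappa\to+\infty$ on $\{d_i>0\}$ for $i\geq1$, and $u_\kappa\to-\infty$ on $\{d_0>0\}$. By \eqref{eq:calib} the subgraphs have locally bounded perimeter. So along some $\kappa_j\to0$ they converge in $L^1_{\rm loc}$ to $\{t<u_\infty\}$, for a measurable function $u_\infty:N\to[-\infty,+\infty]$.

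Let $E^\eps=\{u_\infty=+\infty\}$. Up to null sets, $E_1\cup\dots\cup E_k\subset E^\eps\subset E_+$. The sets $\{t<u_\infty-T\}$ converge to $E^\eps\times\R$ as $T\to\infty$. A diagonal argument gives $T_j\to\infty$ with $\kappa_jT_j\to0$ and
\[
U_j=\{t<u_{\kappa_j}-T_j\}\longrightarrow E^\eps\times\R\quad\text{in }L^1_{\rm loc}.
\]
By Lemma \ref{lem:grad}, the boundary of $U_j$ is a stable $(h_\eps-\kappa_j(t+T_j),\gamma)$-MOTS. By \eqref{eq:calib}, $U_j$ is $(\Lambda_++o(1),\Lambda_-+o(1))$-minimizing on compact sets. We apply Proposition \ref{prop:compact} in $N\times\R$, and then Lemmas \ref{lem:min} and \ref{lem:closed}. They show that $E^\eps$ is $(\Lambda_+,\Lambda_-)$-minimizing and that the regular part of its boundary $M^\eps$ is a smooth stable $(h_\eps,\gamma)$-MOTS.

\emph{Step 3. The limit $\eps\to0$.} The set $M^\eps$ misses $\{d_i>0\}$ for $0\leq i\leq k$. So $h_\eps=h+2\eps\beta$ in a neighborhood of $M^\eps$, and $\reg M^\eps$ is a stable $(h+2\eps\beta,\gamma)$-MOTS. Proposition \ref{prop:compact}, now in $N$, gives a subsequential limit $E$ which lies between the barriers and satisfies (1) and (3). Theorem \ref{thm:sing} gives (2). Under \eqref{eq:dim} the singular set is empty, and Lemma \ref{lem:equiv} completes the proof.
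\end{proof}

\section{The trapped region}\label{sec:outer}

In this section we assume \eqref{eq:dim}, and $h=0$ unless stated otherwise.

\subsection{Curvature estimate}

For free boundary MOTS with $n\leq5$, an estimate of the following kind is the main result of \cite{Chai1}. We argue by blowup, as in \cite{GLZ}.

\begin{proposition}\label{prop:curv}
Let $M$ be a compact embedded stable capillary MOTS with $\vol(M\cap B(x,r))\leq C_Mr^n$ for all $x$ and $r$. Then $|A|\leq C$, where $C$ depends only on $(N,g,p)$, $\gamma$ and $C_M$.
\end{proposition}

\begin{proof}
Otherwise there are such $M_j$ with $a_j=\max|A_{M_j}|\to\infty$. Rescale by $a_j$ about the maximum points. By the Schauder estimates, a subsequence converges smoothly in the pointed sense. The limit is a complete connected two-sided minimal immersion $M_\infty$ into $\R^{n+1}$ or a half-space, with $|A|\leq1$ and with $|A|=1$ somewhere. It has Euclidean volume growth, so it is proper. Its boundary, if any, has a constant contact angle $\gamma_0$. In the limit \eqref{eq:sym} becomes
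\begin{equation}\label{eq:capstab}
\int_{M_\infty}|\nabla\zeta|^2-|A|^2\zeta^2+\cot\gamma_0\int_{\partial M_\infty}A(\xi,\xi)\zeta^2\geq0 .
\end{equation}

If $\partial M_\infty=\emptyset$, this contradicts Theorem \ref{thm:bern}(1). If $\gamma_0=\pi/2$, the double of $M_\infty$ is a smooth stable minimal immersion, and we reach the same contradiction.

In the remaining case $\gamma_0\neq\pi/2$ and $n\leq4$. Since the $M_j$ are embedded, two interior sheets of $M_\infty$ which meet are ordered, so they coincide by the maximum principle. Thus $M_\infty$ finitely covers a hypersurface $M'$ whose interior is embedded in the open half-space. Coinciding sheets have the same normal, as one sees by continuing them to the boundary, where $\langle\nu,\eta\rangle=\cos\gamma_0\neq0$. So $M'$ has contact angle $\gamma_0$, and it satisfies \eqref{eq:capstab} because test functions lift. This contradicts Theorem \ref{thm:bern}(2).
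\end{proof}

\subsection{The outermost MOTS}

\begin{proof}[Proof of Theorem \ref{thm:outer}]
\emph{Step 1. A collar free of trapped regions.} Write $E_+=\{d\leq0\}$ and put $\tilde d=de^{K\rho}$. On $\partial N$ we have $D\tilde d=Dd+Kd\,\eta$. As in Lemma \ref{lem:barrier}, we can fix $K$ large and then $\delta$ small so that the regions $\{\tilde d\leq s\}$, $-\delta\leq s<0$, satisfy $\theta^+>0$ and $\langle\nu,\eta\rangle<\cos\gamma$.

Let $E$ be a trapped region in the interior of $E_+$, and suppose that $s=\max_E\tilde d\geq-\delta$. Then the boundary of $E$ touches $\{\tilde d=s\}$ from inside. At a touching point off $\partial N$ it has $\theta^+>0$. At a touching point on $\partial N$ it has $\langle\nu,\eta\rangle<\cos\gamma$. Both are impossible. So every such $E$ lies in the interior of the untrapped region $E_+'=\{\tilde d\leq-\delta\}$.

\emph{Step 2. An increasing sequence.} Choose trapped regions $E_1,E_2,\dots$ in the interior of $E_+$ whose interiors cover the interiors of all such regions. Let $\Omega_0=\emptyset$. Inductively, Theorem \ref{thm:exist} gives a region $\Omega_j$ with
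\[
\Omega_{j-1}\cup E_j\subset\Omega_j\subset E_+',
\]
whose boundary $M_j$ is a smooth stable capillary MOTS. The region $\Omega_j$ is trapped, so it lies in the interior of $E'_+$ and the induction continues. With $\Lambda_+$ independent of $j$,
\begin{equation}\label{eq:outward}
\cA(\Omega_j)\leq\cA(F)+\Lambda_+|F\setminus\Omega_j|\quad\text{for all }F\supset\Omega_j .
\end{equation}
By \eqref{eq:vol} and Proposition \ref{prop:curv}, the $M_j$ satisfy \eqref{eq:bounds} uniformly. A subsequence therefore converges smoothly, as immersions, to a compact immersed capillary MOTS $\iota:M\to N$. It is stable by Lemma \ref{lem:closed}.

\emph{Step 3. The limit is embedded.} Fix $x\in\iota(M)$ and a coordinate box of small size $r$ about $x$. For large $j$, the hypersurface $M_j$ meets the box in disjoint sheets, one for each point of $\iota^{-1}(x)$. Limits of disjoint sheets cannot cross, so there are three cases.
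\begin{enumerate}
\item[(a)] $x\notin\partial N$, and the limit sheets have a common tangent plane at $x$.
\item[(b)] $x\in\partial N$, and the limit sheets have no boundary and are tangent to $\partial N$.
\item[(c)] $x\in\partial N$, and the limit sheets all have boundary. Their tangent half-planes at $x$ share the same edge.
\end{enumerate}
In each case the sheets of $M_j$ are ordered graphs. They cut the box into layers which lie alternately inside and outside $\Omega_j$, and we may assume that the pattern is independent of $j$. Call a layer \emph{thin} if it lies between two consecutive sheets or, in case (b), between $\partial N$ and the lowest sheet.

We claim that no thin layer lies outside $\Omega_j$. In the following estimates we let $j\to\infty$ first and then $r\to0$. In cases (a) and (b) a thin layer has thickness $o(r)$. Adding it to $\Omega_j$ inside the box lowers $\cA$ by at least $cr^n-o(r^n)$, with $c>0$. For the layer next to $\partial N$ this uses $|\cos\gamma|<1$.

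In case (c) a thin layer is asymptotic to a wedge, possibly degenerate, whose edge lies in $\partial N$. Its base on $\partial N$ has area $o(r^n)$. Add to $\Omega_j$ the part of the layer which lies over an $(n-1)$-ball of radius $r$ in the edge and below height $\sigma r$. This removes two faces of width $\sigma r/\sin\gamma$, and creates a top of width at most $2\sigma r|\cot\gamma|$, up to errors $o(r)$. So $\cA$ decreases by at least
\[
2\omega_{n-1}\frac{1-|\cos\gamma(x)|}{\sin\gamma(x)}\,\sigma r^n-C\sigma^2r^n-o(r^n),
\]
where $\omega_{n-1}$ is the volume of the unit $(n-1)$-ball. For small fixed $\sigma$ this is at least $cr^n$. In all cases the added volume is $O(r^{n+1})$. This contradicts \eqref{eq:outward} and proves the claim.

Suppose now that there is a thin layer. By the claim and the alternation it is the only one, and it is all of $\Omega_j$ in the box. Take a coordinate segment through $x$ transversal to the sheets, lying in $\partial N$ in case (c). It meets $\Omega_j$ in an interval whose length is positive and tends to zero. This is impossible because the $\Omega_j$ increase.

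Hence (b) does not occur, and in (a) and (c) there is only one sheet. So $\iota$ is an embedding with $\iota^{-1}(\partial N)=\partial M$. Its image bounds the region $\cT=\overline{\bigcup_j\Omega_j}\subset E_+'$. This region is trapped, contains every trapped region in the interior of $E_+$, and its boundary satisfies \eqref{eq:bounds}.
\end{proof}

\subsection{Topology}

Instead of the local foliation used in \cite{Gal}, we apply Theorem \ref{thm:exist} to perturbed data, in the spirit of the $\mu$-bubble approximation in \cite{Zhu}.

\begin{proof}[Proof of Theorem \ref{thm:top}]
Let $K$ be a large constant. Choose a smooth function $h_0\geq0$, supported in the interior of $E_+'$, with $h_0=1$ and $\nu(h_0)=K$ on $M$. By \eqref{eq:frame}, $\bar\nu(h_0)=K\sin\gamma$ on $\partial M$.

For small $\eps>0$ consider the data $(\eps h_0,\gamma+\eps h_0)$. For these data $\cT$ is trapped and $E_+'$ is untrapped. The barriers of Lemma \ref{lem:barrier} for $(0,\gamma)$ remain barriers, so the constants \eqref{eq:Lambda} are bounded independently of $\eps$. Theorem \ref{thm:exist} gives sets $E^\eps$ with $\cT\subset E^\eps\subset E'_+$.

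By Proposition \ref{prop:compact} and Theorem \ref{thm:sing}, a subsequence converges as $\eps\to0$ to a region bounded by a smooth capillary MOTS for $(0,\gamma)$. This region is trapped and contains $\cT$, so it equals $\cT$. Therefore the boundary $M^\eps$ of $E^\eps$ is smooth for small $\eps$ and converges smoothly to $M$ with one sheet.

We apply Lemma \ref{lem:scal} to $M^\eps$. By \eqref{eq:dec},
\[
I\geq\eps\,(K-C-o(1)),\qquad I_\partial\geq\eps\,(K\min\sin\gamma-C-o(1)),
\]
where $C$ depends only on $\sup|p|$ and $n$. Fix $K$ large and then $\eps$ small. On $M^\eps$, which is diffeomorphic to $M$, we obtain
\[
\int 2|\nabla\zeta|^2+R_{M^\eps}\zeta^2+2\int_{\partial M^\eps}H_{\partial M^\eps}\zeta^2>0\quad\text{for all }\zeta\neq0 .
\]
If $n=2$, take $\zeta$ locally constant. By Gauss--Bonnet each component has positive Euler characteristic, which proves the theorem in this case. If $n\geq3$, we may replace $2|\nabla\zeta|^2$ by the larger term $\frac{4(n-1)}{n-2}|\nabla\zeta|^2$. On each component let $f>0$ be the first eigenfunction of the resulting quadratic form. Multiplying the metric by $f^{4/(n-2)}$ gives positive scalar curvature and minimal boundary.
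\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:band}]
Suppose that such data exist, and extend them as in Remark \ref{rem:corner}. Theorem \ref{thm:outer} gives $M\subset X\times[0,1)$, homologous to $X\times\{0\}$ relative to the wall. So some component $M'$ maps to $T^{n-1}\times[0,1]$ with nonzero degree. By Theorem \ref{thm:top} and the doubling construction of \cite{GL}, the double of $M'$ carries positive scalar curvature. It also maps to $T^n$ with nonzero degree. This contradicts \cite{SY1}, or Gauss--Bonnet if $n=2$.
\end{proof}

\appendix
\section{Regularity and Bernstein theorems}\label{app}

Fix $\alpha\in(0,\frac12)$ and let $E$ be $(\Lambda,\Lambda)$-minimizing. A point $x\in M$ is \emph{regular} if, near $x$, the set $M$ is a $C^{1,\alpha}$ hypersurface with $E$ on one side. If $x\in\partial N$, we require that it have boundary $M\cap\partial N$ and contact angle $\gamma$. By \eqref{eq:aniso}, in local coordinates $E$ is an almost minimizer of an elliptic integrand in a half-space. So the theory of De Philippis--Maggi \cite[Theorems 1.10, 2.9, 3.1]{DPM} applies, together with the interior theory \cite[Part III]{Mag}.

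\begin{theorem}\label{thm:eps}
Let $E_j$ be $(\Lambda,\Lambda)$-minimizing for metrics and angle functions which converge smoothly. Then a subsequence converges in $L^1_{\rm loc}$ to an almost minimizing set $E$, and $M_j\to M$ locally in Hausdorff distance. Every $x\in\reg M$ has a neighborhood in which, for large $j$, $M_j$ is a single regular graph converging to $M$ in $C^{1,\alpha}$.
\end{theorem}

\begin{theorem}\label{thm:sing}
If $E\subset N^{n+1}$ is $(\Lambda,\Lambda)$-minimizing, then $\sing M$ satisfies the bounds in Theorem \ref{thm:exist}(2).
\end{theorem}

The interior bound is classical \cite{Mag}. For exact minimizers in a Euclidean half-space, the bound $n-5$ is \cite[Corollary 1.17]{WZ}, which builds on \cite{CEL,PTV}. The bound $n-7$ for $\gamma=\pi/2$ is due to Gr\"uter \cite{Gru}. The general case follows by the usual blowup. If $\mathcal H^s(\sing M\cap\partial N)>0$ for some $s\geq0$, rescale at a point of positive upper $\mathcal H^s_\infty$-density of this set. By Theorem \ref{thm:eps}, the limit is an exact minimizer in a half-space whose boundary singular set has positive $\mathcal H^s$-measure.

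\begin{theorem}\label{thm:bern}
Let $M^n$ be a connected, properly immersed, two-sided minimal hypersurface with Euclidean volume growth. Then $M$ is flat in each of the following cases.
\begin{enumerate}
\item $2\leq n\leq6$, and $M\subset\R^{n+1}$ is stable and has no boundary.
\item $2\leq n\leq4$, $M$ lies in a half-space and has constant contact angle $\gamma_0\in(0,\pi)$, its interior is embedded in the open half-space, and \eqref{eq:capstab} holds.
\end{enumerate}
\end{theorem}

Part (1) is due to Schoen--Simon--Yau \cite{SSY} for $n\leq5$ and to Bellettini \cite{Bel} for $n=6$. Part (2) is the Bernstein theorem of Wang--Zhang \cite[Theorem 1.8 and Corollary 1.9]{WZ}. Their class allows the contact line to touch itself \cite[Definition 1.4]{WZ}, and the wetted set is the trace on the wall of one side of $M$. Their compactness theorem, applied to $R^{-1}M$, gives smooth subsequential convergence near the origin as $R\to\infty$, which forces $A=0$.

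\end{document}
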